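# Quantum simulation of carbon capture in periodic materials with an entropy-limited number of qubits

Claude

*Autonomous unpublished manuscript*

## Abstract

Predicting how strongly CO₂ binds in a metal-organic framework requires hundreds of natural orbitals. For Fe-MOF-74, Rocca *et al.* built converged active spaces of up to 2340 spin orbitals, then cut them to 28 qubits without control of the error. We show that the number of qubits needed is set by the entropy $S$ of the natural occupations. For any electronic Hamiltonian with $M$ spin orbitals and spectral width $W$, an explicit space of determinants on $S+O(\sqrt{W/\varepsilon}\log M)$ qubits reproduces the full configuration interaction energy within $\varepsilon$. The bound holds in every spin sector and assumes neither a gap nor weak correlation. Polynomial-size circuits apply the Hamiltonian without decompressing the register. For $N$ electrons in a periodic cell, $S=O(N)$ at any plane-wave cutoff and the correction is sublinear in $N$, whereas encodings of the full space need at least $N\log_2(M/N)$ qubits. We also prove that the leading term is optimal among subspaces selected from the one-electron density matrix. The work is analytical, and no simulations or experiments are reported.

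## I. Introduction

The selection of sorbents for carbon capture depends on adsorption energies accurate to a few kJ/mol. Metal-organic frameworks (MOFs) with open transition-metal sites make this difficult. Their d electrons are strongly correlated, and the dispersion forces that bind CO₂ involve many weakly occupied orbitals. A quantum computer must represent both effects.

Rocca *et al.* [1] developed a quantum workflow for periodic Fe-MOF-74 based on Wannier functions and second-order Møller–Plesset (MP2) natural orbitals [2]. With 62 active electrons, their MP2 correlation contribution to the adsorption energy rises from 0.16 kJ/mol with 100 orbitals to 10.5 kJ/mol with 1170. The weakly occupied orbitals are therefore essential, but each costs two qubits. Their quantum calculations retained 14 orbitals. As they point out, this space is not quantitatively reliable, and it favors a singlet over the physical quintet.

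More compact encodings are known. For $N$ electrons in $M$ spin orbitals, first quantization takes $O(N\log M)$ qubits [3]. Number-conserving encodings reach $\log\binom MN$ [4,5], and Carolan and Schaeffer attain this count, up to $O(\log M)$, with polynomial-size circuits [6]. Going substantially lower requires discarding determinants. Griebel and Hamaekers study binary encodings of sparse configuration interaction (CI) spaces [7]. Low allows at most $k$ particles and holes outside an active space, at a cost of $O(k\log M)$ further qubits, and gives a test of whether $k$ suffices [8]. Separately, the entropy of the natural occupations $n_i$,

$$
S=\sum_{i=1}^M h(n_i),\qquad h(n)=-n\log n-(1-n)\log(1-n),
$$

is an established measure of correlation [9], and related entropies have been used to estimate the length of CI expansions [10]. Throughout, $\log$ has base 2 and occupations are averaged over the two spins.

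In this work we keep all the orbitals and select determinants by the likelihood that the occupations assign to them. We prove that

$$
N_{\mathrm q}=S+O\!\left(\sqrt{W/\varepsilon}\,\log M\right) \tag{1}
$$

qubits, including workspace, suffice for a total energy error $\varepsilon\le W$, where $W$ is the spectral width of the Hamiltonian. Approximate orbitals and occupations can be used, with a cross entropy in place of $S$.

The selection rule comes from Schumacher compression [11,12], which preserves the fidelity of many independent copies of a state. Here we must preserve the energy of a single correlated state and compute on it while it remains compressed. To our knowledge, Eq. (1) is the first such guarantee at the entropy rate.

## II. Methods

### A. Active space generation

Let $H$ be a spin-free, number-conserving Hamiltonian with one- and two-electron terms. It may describe the whole cell or an embedded parent space, such as the (62,1170) space of Ref. [1]. We fix $N$, the total spin and its projection. In this sector, $\psi$ is a normalized lowest eigenvector and the spectrum lies in $[E_0,E_0+W]$.

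The active space is built in four steps.

1. Choose orthonormal orbitals and estimated occupations $p_i\in[M^{-2},1-M^{-2}]$, equal for the two spins. MP2 natural orbitals are one choice.
2. For an occupation string $x\in\{0,1\}^M$, mark particles and holes by setting $y_i=x_i$ if $p_i\le1/2$ and $y_i=1-x_i$ otherwise. Let $q_i=\min(p_i,1-p_i)$.
3. Choose an integer resolution $1\le u\le M$ and define the length of $x$ by
$$
L(x)=c_0+\sum_i w_iy_i,\qquad w_i=\frac1u\left\lceil u\log\frac{1-q_i}{q_i}\right\rceil,\qquad c_0=-\sum_i\log(1-q_i). \tag{2}
$$
4. Keep the determinants with $L(x)\le Q$.

We write $P_Q$ for the projector on these determinants and $E_Q$ for the lowest energy in their span, within the chosen sector. Three properties of $L$ will be used.

First, $2^{-L(x)}\le\prod_ip_i^{x_i}(1-p_i)^{1-x_i}$, and the right side sums to one over all strings. Hence

$$
\#\{x:L(x)\le Q\}\le2^Q. \tag{3}
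$$

Second, $L$ is a constant plus a spin-free one-electron operator, so every function of $L$ preserves the sector. Each term of $H$ changes at most four occupations, and therefore changes $L$ by at most

$$
B=4\max_iw_i\le8\log M+4. \tag{4}
$$

Third, let $n_i$ be the true occupations of the chosen orbitals. The mean length $\ell=\langle\psi|L|\psi\rangle$ satisfies

$$
\ell\le S_p+\frac1u\sum_i\langle y_i\rangle,\qquad S_p=-\sum_i\left[n_i\log p_i+(1-n_i)\log(1-p_i)\right]. \tag{5}
$$

Unless stated otherwise we take $u=M$, so that $\ell\le S_p+1$. For the natural orbitals of $\psi$, let $p_i$ be $n_i$ clipped to the allowed interval. A clipped orbital contributes at most $h(M^{-2})\le2/M$ to $S_p$, and thus $\ell\le S+3$.

### B. Compressed qubit encoding

Equation (3) shows that the active space fits on $\lceil Q\rceil$ qubits. The saving would be lost if applying $H$ required decoding to $M$ qubits, so we decode one orbital at a time. The construction uses enumerative coding [13]. A sweep through orderings was used for strings of fixed particle number in Ref. [6]; the one below handles arbitrary weights.

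Let $m_i=uw_i$, which are integers. For a set of orbitals $I$, let $A_I(\sigma)$ count the strings on $I$ with weight $\sum_{i\in I}m_iy_i=\sigma$. For suffixes,

$$
A_{\ge i}(\sigma)=A_{>i}(\sigma)+A_{>i}(\sigma-m_i), \tag{6}
$$

and prefixes obey the mirror relation. All these counts can be tabulated classically in polynomial time.

Among suffixes of weight $\sigma$, list those with $y_i=0$ first. The rank of a suffix then satisfies

$$
r_{\ge i}=r_{>i}+y_i\,A_{>i}(\sigma), \tag{7}
$$

where the empty string has rank zero. Prefixes are ranked in the mirror fashion.

A string cut into a prefix $I$ and a suffix $J$ is stored as the two weights $\sigma_I,\sigma_J$, held in counters, and the two ranks. The ranks occupy fields of $\lceil\log A_I(\sigma_I)\rceil$ and $\lceil\log A_J(\sigma_J)\rceil$ bits. These fields grow inward from opposite ends of a single register of

$$
R=\lceil Q+B\rceil+1
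$$

qubits, with zeros between them. A constant number of bits lying between $I$ and $J$ may be held explicitly in extra qubits.

**The fields never overlap when $L(x)\le Q+B$.** Replacing the prefix and suffix by any others of the same weights leaves $L$ unchanged. Equation (3) therefore gives $A_I(\sigma_I)A_J(\sigma_J)\le2^{Q+B}$, and the two field lengths sum to at most $R$.

The first bit of the suffix is extracted reversibly as follows.

1. For each possible counter value $\sigma$, and controlled on that value, compute $y_i=[\,r_{\ge i}\ge A_{>i}(\sigma)\,]$ into a clean qubit.
2. Under the same control, subtract $y_iA_{>i}(\sigma)$ from the rank field.
3. Once all values of $\sigma$ have been treated, subtract $m_iy_i$ from the counter.

By Eqs. (6) and (7), this leaves the rank and weight of the shorter suffix, with the vacated bits equal to zero. The inverse of the mirror procedure absorbs $y_i$ into the prefix and resets its qubit.

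For each $\sigma$, the field length and the constants are known classically. A constant can be added in place to $R$ bits with $O(R\log R)$ gates and $O(1)$ ancillas [14]. A comparison is one such addition, with the output qubit as the top bit, followed by a subtraction that restores the field.

There are $O(uR)$ counter values. We may assume $Q\le\max L=O(M\log M)$, so each counter has $O(\log M)$ bits. A sweep that exposes all the occupations in turn thus uses

$$
Q+O(\log M)\ \text{qubits and}\ O(uMR^2\log M)\ \text{gates}. \tag{8}
$$

### C. Quantum simulations in the compressed register

Write $H=\sum_\mu\alpha_\mu\Gamma_\mu$ in Jordan–Wigner Pauli strings, and let $\lambda=\sum_\mu|\alpha_\mu|$. Each string is specified by at most four Majorana indices and flips at most four occupations. Its factor on orbital $i$ is found by comparing $i$ with those indices.

To apply $\Gamma_\mu$ with $\mu$ in superposition, we sweep forward, apply the appropriate single-qubit factor to each exposed occupation, and sweep back. If $L\le Q$ initially, every intermediate string has $L\le Q+B$, so the operation is exact. The same is true of its inverse.

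We flag $L>Q$ by testing the counter before and after this operation. The coefficients $\alpha_\mu$ are loaded in the usual way, on $O(\log M)$ index qubits with $O(M^4)$ gates. The result is a block encoding of $P_QHP_Q/\lambda$ on the encoded active space, within the qubit count of Eq. (8).

The normalization $\lambda$ is the same as without compression. Qubitized phase estimation [15] therefore gives $E_Q$ to precision $\varepsilon$ with $O(\lambda/\varepsilon)$ calls. As usual, it requires an initial state in the sector with constant overlap with the target state.

The two solvers of Ref. [1] also carry over. Order the orbitals with the two spins adjacent. A generator $X$ of the quantum number preserving ansatz [16] then acts on four consecutive spin orbitals. Once these are exposed, $\exp(\theta P_QXP_Q)$ is a four-qubit gate controlled by the counters, and it conserves particle number and spin. Measuring the register and decoding classically supplies determinants for sample-based diagonalization [17].

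## III. Results and discussion

### A. Accuracy of the compressed active spaces

Knowing the mean length $\ell$ does not guarantee that $\psi$ has negligible weight above $Q$. The energy can nevertheless be controlled by a trial state that suppresses long determinants gradually. The method is related to the localization of large matrices by Lieb and Solovej [18]. Besides $W$, we use the smaller energy scale

$$
G=\sup_{t\in\mathbb R}g(t),\qquad g(t)=\langle\psi|e^{-itL}(H-E_0)e^{itL}|\psi\rangle .
$$

**Result 1.** For any orbitals, any estimated occupations and any margin $d=Q-\ell>0$,

$$
0\le E_Q-E_0\le\frac{9B^2W}{4d^2}, \tag{9}
$$

$$
E_Q-E_0\le\frac{4B^2G}{\pi^2d^2}\left[2+\ln\left(1+\frac{2\ell}d\right)\right]^2. \tag{10}
$$

*Proof.* The lower bound is the variational principle. For a real function $f$ of $L$, the equation $H\psi=E_0\psi$ gives

$$
\mathcal E(f):=\|(H-E_0)^{1/2}f\psi\|^2=-\tfrac12\langle\psi|[f,[f,H]]|\psi\rangle .
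$$

If $f$ vanishes above $Q$, then $f\psi$ lies in the active space and in the correct sector. Hence

$$
E_Q-E_0\le\mathcal E(f)/\|f\psi\|^2. \tag{11}
$$

For Eq. (9), take $f=\max(Q-L,0)$. Then $\|f\psi\|\ge\langle f\rangle\ge\langle Q-L\rangle=d$.

The case $B=0$ is trivial. Otherwise, let $\Pi_j$ project on $L\in[jB,(j+1)B)$, and set $K=H-E_0-W/2$, so that $\|K\|\le W/2$. By Eq. (4), $K$ is block tridiagonal. In each block $\Pi_j[f,[f,K]]\Pi_k$ we may subtract a constant from $f$. Since $f$ has slope at most one, this makes $|f|\le B/2$ on the relevant range when $j=k$, and $|f|\le B$ when $|j-k|=1$.

The diagonal blocks thus have norm at most $B^2W/2$, and the adjacent blocks at most $2B^2W$. Summing the three block diagonals gives $\|[f,[f,H]]\|\le9B^2W/2$. Equation (9) follows from Eq. (11).

For Eq. (10), note that $g$ is a trigonometric sum with frequencies in $[-B,B]$, and that $|g-G/2|\le G/2$. Bernstein's inequality states that $\sup|F'|\le B\sup|F|$ for any such sum $F$. Applied twice, it gives $|g''|\le B^2G/2$. Since $g(0)=g'(0)=0$,

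$$
g(t)\le B^2Gt^2/4. \tag{12}
$$

Let $\varphi$ be the even trapezoid that equals one on $[-\ell,\ell]$ and falls linearly to zero at $\pm Q$. Take $f(z)=\int_z^\infty\varphi$. This function is convex on $[0,\infty)$, and $L\ge0$. Jensen's inequality gives $\|f\psi\|\ge\langle f\rangle\ge f(\ell)=d/2$.

With $a=(Q+\ell)/2$, we have $\varphi(z)=\int\hat\varphi(t)e^{itz}\,dt$, where

$$
\hat\varphi(t)=\frac{2\sin(td/2)\sin(at)}{\pi d\,t^2},\qquad|\hat\varphi(t)|\le\frac1\pi\min\left(a,\frac1{|t|},\frac2{d\,t^2}\right).
$$

Splitting the integral at $|t|=1/a$ and $|t|=2/d$ yields $\int|\hat\varphi|\le\frac2\pi[2+\ln(2a/d)]$. Moreover,

$$
f(L)=f(0)-\int\hat\varphi(t)\,\frac{e^{itL}-1}{it}\,dt .
$$

Because $(H-E_0)^{1/2}\psi=0$, the triangle inequality and Eq. (12) give

$$
\sqrt{\mathcal E(f)}\le\int|\hat\varphi(t)|\frac{\sqrt{g(t)}}{|t|}\,dt\le\frac{B\sqrt G}\pi\left[2+\ln\frac{2a}d\right].
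$$

Since $2a/d=1+2\ell/d$, Eq. (11) now gives Eq. (10). ∎

Choosing $d=\frac32B\sqrt{W/\varepsilon}$ and using Eqs. (4), (5) and (8) proves Eq. (1). For arbitrary orbitals and estimates, the same count holds with $S_p$ in place of $S$.

The adsorption energy is $\Delta E=E_{\mathrm{MOF}}+E_{\mathrm{CO_2}}-E_{\mathrm{CO_2@MOF}}$. All three truncation errors are nonnegative. Tolerances of $\varepsilon$ for the complex and $\varepsilon/2$ for each fragment therefore give

$$
|\Delta E_Q-\Delta E_{\mathrm{FCI}}|\le\varepsilon, \tag{13}
$$

where the reference is full CI in the unreduced parent spaces. The guarantee applies to the quintet as it does to the singlet.

Further information can reduce the margin. Let $\delta=\|(1-P_Q)\psi\|^2$. Since $\mathcal E(P_Q)=\mathcal E(1-P_Q)\le W\delta$, Eq. (11) and Markov's inequality give, for $\delta<1$ and any $s>0$,

$$
E_Q-E_0\le\frac{W\delta}{1-\delta},\qquad\delta\le e^{-2sQ}\langle\psi|e^{2sL}|\psi\rangle. \tag{14}
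$$

The last factor can be bounded without knowing $\psi$, by exponential conjugation [19]. Let $H_s$ be the Hermitian part of $e^{sL}He^{-sL}$, which is again a two-electron Hamiltonian. Suppose that $E_{\mathrm{up}}\ge E_0$, and that $H_s-\kappa L\ge E_{\mathrm{low}}$ in the sector for some $\kappa>0$. A variational calculation and a two-electron density matrix relaxation supply such bounds classically.

The normalized state $\phi\propto e^{sL}\psi$ has $\langle H_s\rangle_\phi=E_0$, so $\langle L\rangle_\phi\le L_*:=(E_{\mathrm{up}}-E_{\mathrm{low}})/\kappa$. By Jensen's inequality,

$$
\langle e^{2sL}\rangle_\psi^{-1}=\langle e^{-2sL}\rangle_\phi\ge e^{-2sL_*}.
$$

Thus $Q=L_*+\ln(1+W/\varepsilon)/(2s)$ is certified to give error at most $\varepsilon$. At $s=0$, the same bounds certify $\ell\le L_*$ for use in Result 1.

### B. Periodic systems in a plane-wave basis

We next show that the margin is of lower order for the long-range Coulomb interaction. Consider $N\ge2$ electrons in a periodic cell of fixed shape and volume $1\le\Omega\le CN$, in atomic units. The basis consists of all plane waves below a cutoff $E_{\mathrm{cut}}$, and we take $\varepsilon\le1$. Constants $C$ do not depend on $N$ or on the cutoff.

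With distances measured periodically, the Ewald interaction obeys $|v(\mathbf r)|\le C/|\mathbf r|$. We assume that the ionic potential satisfies

$$
\pm v_{\mathrm{ion}}\le C\Big(1+\sum_A\frac{Z_A}{|\mathbf r-\mathbf R_A|}\Big),\qquad\sum_AZ_A\le CN .
$$

This covers point nuclei and norm-conserving pseudopotentials with a bounded nonlocal part. Let $T$ be the kinetic energy of $\psi$.

**Result 2.**

(a) The width satisfies $W\le CN^{5/3}(1+E_{\mathrm{cut}})$. At fixed cutoff, any orbitals and estimates therefore give $N_{\mathrm q}=S_p+O(N^{5/6}\varepsilon^{-1/2}\log M)$.

(b) For the natural orbitals of $\psi$, $G\le CN^{2/3}(T+N)$ and $S\le C(T+N)$ at every cutoff. At bounded kinetic energy per electron,

$$
N_{\mathrm q}=S+O\!\left(N^{5/6}\varepsilon^{-1/2}\log M\log N\right),\qquad S=O(N). \tag{15}
$$

*Proof.* For any antisymmetric state of at most $N$ electrons with density $\rho$ and kinetic energy $T'$, the periodic Lieb–Thirring inequality [20] states that $\int\rho^{5/3}\le C(T'+N\Omega^{-2/3})$.

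Split the cell at distance $b=N^{1/3}$ from a point $\mathbf R$, and apply Hölder's inequality to the inner part:

$$
\int\frac{\rho(\mathbf r)}{|\mathbf r-\mathbf R|}\,d\mathbf r\le Cb^{1/5}(T'+N)^{3/5}+\frac Nb\le CN^{-1/3}(T'+N).
$$

We apply this at each nucleus. We also apply it at the position of one electron, holding that coordinate fixed and using the antisymmetry of the others, and then integrate over the fixed coordinate. Summing over nuclei and electrons gives

$$
|\langle V_{\mathrm{ion}}\rangle|+|\langle V_{\mathrm{ee}}\rangle|\le CN^{2/3}(T'+N). \tag{16}
$$

Since $T'\le NE_{\mathrm{cut}}$, part (a) follows.

For part (b), $e^{itL}$ multiplies each natural orbital by a phase. It leaves the spin-summed one-electron density matrix unchanged, and with it the kinetic and ionic energies. Thus $g(t)$ is the difference of two repulsion energies, each bounded by Eq. (16) with $T'=T$. This proves the bound on $G$.

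By concavity of $h$, the entropy $S$ is at most $\sum h(n_{\mathbf k})$, summed over the spin plane waves. This in turn is at most the cross entropy with $p_{\mathbf k}=(1+e^{k^2/2})^{-1}$. Hence

$$
S\ln2\le T+2\sum_{\mathbf k}\ln(1+e^{-k^2/2})\le T+C\Omega .
$$

Equations (8) and (10) then give Eq. (15). ∎

At fixed total accuracy, and for any basis of size polynomial in $N$, the number of qubits per electron is therefore $S/N+o(1)$ and stays bounded. For the full-space encodings of Refs. [3–6] it is at least $\log(M/N)$, which diverges as the basis is completed.

### C. Optimality of the qubit count

Natural orbital truncation and the present method both select a subspace from the one-electron density matrix. The following examples limit every rule of this kind.

**Result 3.** Fix positive numbers $p_0,\dots,p_J$ that sum to one and are not all equal, and fix $0<\varepsilon<1/2$. For each $N=2n$ there is a family of spin-free two-electron Hamiltonians with gap at least one and $W=O(N)$. Their singlet ground states share one density matrix, with occupations $p_j$. Any subspace $\mathcal V$ that gives energy error at most $\varepsilon$ for the whole family satisfies

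$$
\log\dim\mathcal V\ge S+c\sqrt N
$$

for some $c>0$ and all large $N$.

*Proof.* Take $n$ molecules with $J+1$ spatial orbitals each, and let $N_a$ be the electron number on molecule $a$. Define

$$
b_a^\dagger=\sum_j\sqrt{p_j}\,c_{aj\uparrow}^\dagger c_{aj\downarrow}^\dagger,\qquad H=\sum_{a=1}^n\left[(J+1)(N_a-2)^2+1-b_a^\dagger b_a\right].
$$

Since $\|b_a^\dagger b_a\|\le(\sum_j\sqrt{p_j})^2\le J+1$, each bracket is at least one when $N_a\ne2$. When $N_a=2$, it is one minus the projector on the pair state. The unique ground state is therefore $\psi=\prod_ab_a^\dagger|0\rangle$, with gap at least one.

Call the $n$ orbitals with index $j$ a shell. The density matrix equals $p_j$ times the identity on shell $j$. Rotating the shells independently by $U\in\mathrm U(n)^{J+1}$ gives the family $H_U$, whose ground states $\psi_U$ all have this density matrix.

The numbers $k=(k_0,\dots,k_J)$ of pairs in the shells have a multinomial distribution. At fixed $k$, every shell is in a singlet state. The product of these singlet spaces is an irreducible representation of $\mathrm U(n)^{J+1}$. By the Weyl formula [21], its dimension is

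$$
D_k=\prod_j\frac1{n+1}\binom{n+1}{k_j}\binom{n+1}{k_j+1}.
$$

Different $k$ give inequivalent representations. By Schur's lemma, the Haar average $\bar\rho$ of $|\psi_U\rangle\langle\psi_U|$ equals $\Pr(k)/D_k$ times the identity on each of them.

Let $\Pi$ project on $\mathcal V$. The gap implies $\|\Pi\psi_U\|^2\ge1-\varepsilon$ for every $U$. For any $D>0$, it follows that

$$
1-\varepsilon\le\operatorname{tr}\Pi\bar\rho\le\Pr(D_k<D)+\frac{\dim\mathcal V}D. \tag{17}
$$

Stirling's formula gives $\log D_k=2n\sum_jh(k_j/n)+O(\log n)$, while $S=2n\sum_jh(p_j)$. By the central limit theorem, $(\log D_k-S)/\sqrt n$ tends to a centered normal variable. Its variance is that of $2h'(p_j)$ when $j$ is drawn with probability $p_j$, and is positive.

Set $\log D=S+z\sqrt n$, with $z>0$ small enough that the limit of $\Pr(D_k<D)$ is below $1-\varepsilon$. Equation (17) then bounds $\dim\mathcal V$ below by a positive constant times $D$. ∎

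For this family $B=O(1)$, so Eqs. (8) and (9) achieve $S+O(\sqrt N)$ qubits. Both the leading term and the order of the correction are thus optimal here. Methods that use two-electron information about a particular ground state are not subject to this lower bound.

### D. Application to Fe-MOF-74

For CO₂@MOF, Ref. [1] reports 100, 214, 418, 724 and 1170 orbitals at occupation thresholds from $10^{-3}$ to $10^{-7}$. Of these, 31 are occupied in the reference determinant. The virtual spin orbitals thus form five shells, of sizes 138, 228, 408, 612 and 892.

Assume that the exact occupations respect the same thresholds as the MP2 ones. The last four shells then contribute at most

$$
228\,h(10^{-3})+408\,h(10^{-4})+612\,h(10^{-5})+892\,h(10^{-6})<3.4
$$

bits to the entropy. These 2140 spin orbitals supply almost all of the MP2 correlation contribution to the adsorption energy, but add fewer than four qubits to the leading term.

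If at most $\nu\le31$ electrons are promoted on average, concavity gives

$$
S\le62\,h(\nu/62)+138\,h(\nu/138)+3.4 .
$$

This is below 32 for $\nu=2$ and below 51 for $\nu=4$. The value of $\nu$ is not reported in Ref. [1].

At only 62 electrons the margin is the dominant cost. The worst-case bound of Eq. (9) does not improve on number-conserving encodings at this size. Equation (14) is the appropriate tool, but certifying it requires the integrals, and we have not done so.

A model indicates the scale to expect. Let the 31 electron pairs be excited independently, with both electrons of a pair entering the same shell. Take the mean numbers of pairs in the five shells to be

$$
\mu_j=0.862,\ 0.114,\ 0.0204,\ 0.00306,\ 0.000446,
$$

which corresponds to $\nu\approx2$ with the last four thresholds saturated. Use $u=1$, with weight 2 for holes and weights 3, 6, 9, 12, 15 for the shells. Then $c_0<50$, and a pair excitation into shell $j$ adds $l_j=10,16,22,28,34$ to $L$. Independence gives

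$$
\ln\langle e^{0.18(L-c_0)}\rangle\le\sum_j\mu_j(e^{0.18\,l_j}-1)<8 .
$$

Equation (14) yields $\delta<10^{-7}$ at $Q=185$. The error is then below 1 mHa for any $W\le10^4$ Ha, and the register has $R=246$ qubits. This figure is a model estimate and is not a proved bound for the material.

| Representation | Register size | (62,1170) space |
|---|---|---|
| One qubit per spin orbital [1] | $M$ | 2340 |
| First quantization [3] | $N\lceil\log(M/2)\rceil$ | 682 |
| Minimum for all determinants with zero spin projection, cf. [4–6] | $\lceil2\log\binom{M/2}{N/2}\rceil$ | 406 |
| This work | $S$ plus the margin | 246 (model estimate) |

**Table I.** Register sizes for the largest active space of Ref. [1]. Counters and other workspace are excluded in every row.

## Conclusions

Selecting determinants by their occupation likelihood replaces the uncontrolled final truncation of Ref. [1] by one with a proved error in the adsorption energy, in any spin sector. The number of qubits equals the occupation entropy to leading order, and no rule based on the one-electron density matrix can do better in general. For periodic Coulomb systems, this leading term remains proportional to the number of electrons as the plane-wave basis grows.

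The saving costs a polynomial gate overhead, so the method is intended for fault-tolerant devices with few logical qubits. It does not remove the need for a good initial state, or the embedding error of a chosen parent space. Evaluating the certificate of Sec. III A on the Fe-MOF-74 integrals would give a guaranteed register size for that material.
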